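\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[Wall-crossing via ribbon graphs]{Wall-crossing formulas via ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kontsevich--Soibelman wall-crossing formula for quadratic differentials of infinite area with simple zeros and no simple poles, in the form stated by Horn and M\"oller. The saddle connections in one direction form a trivalent ribbon graph, which changes under deformation by a simple walking rule. An induction on these graphs reduces the formula to graphs with two edges, because a line does not disconnect $\RR^n$ for $n\geq 3$. For two edges the formula is the pentagon identity, the Kronecker identity, or trivial. The proof uses neither DT theory nor path lifting, and spiral domains need no separate treatment.
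\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a quadratic differential is deformed, saddle connections and ring domains appear and disappear. The wall-crossing formula of Kontsevich and Soibelman \cite{KS08} governs these changes: an ordered product, with one factor for each finite-length trajectory in a sector of directions, stays the same. Horn and M\"oller \cite{HM25} proved the formula within the theory of quadratic differentials by means of spectral networks. The purpose of this paper is to derive their theorem from an elementary induction on finite graphs.

\medskip
\paragraph{\textbf{The setup and the statement}}
Let $q$ be a meromorphic quadratic differential on a compact connected Riemann surface $X$. We assume throughout that its zeros are simple, that it has infinite area, and that it has no simple poles. We also assume that $q$ has a zero, since otherwise there are no saddle connections. Let $\Sigma\to X$ be the canonical double cover, $\sigma$ its involution and $\lambda$ a square root of the pullback of $q$. A star denotes the removal of the poles of $q$ or of their preimages. The anti-invariant lattice $\Gamma=H_1(\Sigma^\star,\ZZ)^-$ carries the intersection form $\langle\cdot,\cdot\rangle$ and the central charge $Z(\gamma)=\int_\gamma\lambda$.

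The \emph{class} of a saddle connection in direction $\theta$ is the class in $\Gamma$ of its full preimage, oriented so that $e^{-i\theta}\lambda>0$. The class of a ring domain is defined in the same way using a core curve. A direction is \emph{active} if it contains a saddle connection, and it has \emph{rank one} if moreover the classes of its saddle connections are proportional. The differential has rank one if all its active directions do. In a rank one direction the \emph{BPS-invariants} are
\begin{equation}\label{eq:Omega}
\begin{aligned}
\Omega(\gamma)={}&\#\{\text{non-closed saddle connections of class }\gamma\}\\
&-\#\{\text{degenerate ring domains of class }\gamma\}\\
&-2\,\#\{\text{non-degenerate ring domains of class }\gamma\},
\end{aligned}
\end{equation}
where a ring domain is degenerate if one of its ends is a double pole. These are the values listed in \cite[Section~6.2]{HM25}, see also \cite{IK22,KW24}.

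The coordinate ring of the twisted torus has a basis $(x_\gamma)_{\gamma\in\Gamma}$, with product and Poisson bracket
\[
x_\alpha x_\beta=(-1)^{\langle\alpha,\beta\rangle}x_{\alpha+\beta},
\qquad
\{x_\alpha,x_\beta\}=\langle\alpha,\beta\rangle\, x_\alpha x_\beta .
\]
For an acute sector $\Delta$, the $x_\gamma$ with $0\neq Z(\gamma)\in\Delta$ span a Lie algebra. Completing it with respect to $|Z|$ and exponentiating formally gives a group $\wh G_\Delta$. Its element
\begin{equation}\label{eq:T}
T_\gamma=\exp\Bigl(-\sum_{n\geq1}\frac{x_{n\gamma}}{n^2}\Bigr)
\qquad\text{acts by}\qquad
x_\alpha\mapsto(1-x_\gamma)^{\langle\gamma,\alpha\rangle}x_\alpha .
\end{equation}
For a rank one differential the \emph{BPS-automorphisms} of a direction and of the sector are
\[
\calK_\theta=\prod_{\arg Z(\gamma)=\theta}T_\gamma^{\Omega(\gamma)},
\qquad
S_\Delta(X,q)=\prod_{\theta\in\Delta}\calK_\theta .
\]
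All products over directions are taken clockwise, that is, $\theta$ decreases from left to right.

\begin{theorem}[{\cite[Theorem~1.1]{HM25}}]\label{thm:WC}
Let $(X_t,q_t)$, $t\in[0,1]$, be a path of homology-framed differentials as above whose two endpoints have rank one. If neither boundary ray of $\Delta$ is active for any $q_t$, then
\[
S_\Delta(X_0,q_0)=S_\Delta(X_1,q_1)\qquad\text{in }\wh G_\Delta .
\]
\end{theorem}

Here the framing identifies the lattices along the path, and the equality means that the two logarithms agree as formal series in the $x_\gamma$. This includes the classes in the kernel of the intersection form, which the action on the torus does not detect. No rank condition is imposed for $0<t<1$.

\medskip
\paragraph{\textbf{Earlier approaches}}
The formula originates in Donaldson--Thomas theory \cite{KS08,DM15}. It applies to quadratic differentials through their identification with stability conditions \cite{BS15} and the computation of the corresponding invariants \cite{KW24}. Gaiotto, Moore and Neitzke \cite{GMN13a} explained the formula by the jumps of Fock--Goncharov coordinates. Allegretti \cite{All} proved an analytic version along these lines, with input from DT theory.

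The closest earlier work is \cite{HM25}, which avoids DT theory by using the path lifting rules of \cite{GMN13b}. That proof constructs completed modules of paths, establishes the convergence and homotopy invariance of the lifts, computes their jumps at each type of rank one direction, and approximates the generators of $\Gamma$ by lifts of laminations. None of these steps occurs below.

\medskip
\paragraph{\textbf{Ribbon graphs and walks}}
We attach a group element to \emph{every} configuration of parallel saddle connections, of any rank. Such a configuration is a trivalent ribbon graph $G$ whose edges $e\in E$ carry classes in $\Gamma$. We call it a \emph{charged graph}. We then forget the ambient surface and give the edges arbitrary periods $z_e$ in the upper half plane $\HH$, \emph{ignoring any linear relations among their classes}. Gluing strips along $G$ produces a new flat surface, and its saddle connections in direction $\theta$ form a new charged graph $G_{z,\theta}$. Everything is truncated at a degree $N$, so that we work in a unipotent group $U_N$ and all products are finite. The precise definitions are in Sections~\ref{sec:prelim} and~\ref{sec:walk}.

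\begin{theorem}\label{thm:K}
There is a unique way to assign an element $K(G)\in U_N$ to each charged graph $G$ such that the following hold.
\begin{itemize}
\item[i)] Normalization: If $G$ has no edge, then $K(G)=1$. If $G$ has exactly one edge, of charge $\gamma$, then $K(G)=T_\gamma^{-1}$ if the edge is a loop and $K(G)=T_\gamma$ otherwise.
\item[ii)] Factorization: For every $z\in\HH^E$,
\[
K(G)=\prod_{\theta\in(0,\pi)}K(G_{z,\theta}).
\]
\end{itemize}
\end{theorem}

The idea of the proof is as follows. Unless all $z_e$ have the same argument, the graphs $G_{z,\theta}$ are simpler than $G$. By induction the product in ii) is then defined and locally constant in $z$. The excluded tuples of arguments form a line in $(0,\pi)^E$, whose complement is connected if $|E|\geq3$. So only graphs with two edges need to be checked. Theorem~\ref{thm:WC} follows from the same local constancy, once $K(G)$ has been identified with $\calK_\theta$ in rank one directions.

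Several ingredients are known. The strip decomposition \cite{Str84,BS15} is the only result that we quote, apart from basic facts on trajectories. The walking rule that computes $G_{z,\theta}$ is the usual way of tracing a curve from shear coordinates, see \cite{FG07}. Checking consistency in codimension two is a standard principle for scattering diagrams, see \cite[Appendix~C]{GHKK}. (Muller, Reading and Viel have announced a combinatorial model for the scattering diagrams of surfaces. We know of no written account to compare with.) Splitting a ray into a thin sector, as in Lemma~\ref{le:locconst}, is how stability data are deformed in \cite[Section~2]{KS08}. The identities in Lemma~\ref{le:identities} and the description of rank one directions in Lemma~\ref{le:rankone} are known too, and we include proofs. Our contribution is the induction over ribbon graphs with independent periods.

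\medskip
\paragraph{\textbf{Outlook}}
We do not treat simple poles or differentials of finite area. For the latter, where DT theory is available by \cite{Hai24}, our argument would need a substitute for the strip decomposition. Nor do we recover the path lifting rules of \cite{HM25}, which have further applications to abelianization \cite{HM26}.

\section{Preliminaries}\label{sec:prelim}

In this section we express the strip decomposition in terms of ribbon graphs and prove the two identities to which the wall-crossing formula will be reduced.

\subsection{Ribbon graphs and strip surfaces}\label{sec:strips}

A \emph{ribbon graph} $G$ consists of finitely many vertices, three \emph{prongs} at each vertex, a permutation $\rho$ that rotates the prongs at each vertex cyclically, and a set $E$ of disjoint pairs of prongs, called \emph{edges}. We draw $\rho$ counterclockwise. An unpaired prong is a \emph{leg}, and an edge with both prongs at the same vertex is a \emph{loop}. The graph need not be connected. For $e,f\in E$ put
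\[
\langle e,f\rangle_G=\#\{p\in f:\rho p\in e\}-\#\{p\in e:\rho p\in f\}.
\]

Given $z\in\HH^E$ we build a half-translation surface $X(G,z)$. For each edge $e$ take the strip $\{0\leq\Im w\leq\Im z_e\}$ with the marked points $0$ and $z_e$, one for each prong of $e$. For each leg take a closed upper half plane with the marked point $0$. Every prong now has a marked point on a boundary line. Looking from this point into the piece, we see a left and a right boundary ray. Glue the left ray of $p$ isometrically to the right ray of $\rho p$, for all $p$.

The vertices become cone points of angle $3\pi$, and the prongs become sectors of angle $\pi$. The edge $e$ is realized by the saddle connection $[0,z_e]$. For any non-horizontal saddle connection $c$ let $\wh c$ be the homology class of its preimage in the canonical double cover of $X(G,z)$, oriented so that $\Im\lambda>0$.

\begin{lemma}\label{le:intersection}
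Consider non-horizontal saddle connections on $X(G,z)$ with disjoint interiors and with at most one end in each prong. Regard them as the edges of a ribbon graph $G'$ with the same prongs as $G$. Then $\langle\wh c,\wh d\,\rangle=\langle c,d\rangle_{G'}$ for any two of them.
\end{lemma}

\begin{proof}
The preimages of distinct saddle connections meet only over cone points, and two distinct prongs at a cone point have the form $p,\rho p$. Choose a coordinate $u$ on the cover such that $\lambda=d(u^3)$ and such that the sector $0<\arg u<\pi/3$ lies over $p$. An end in $p$ lifts to a line through the origin with direction in $(0,\pi/3)$. An end in $\rho p$ lifts to a line through the sector $(\pi/3,2\pi/3)$. There $\Im u^3<0$, so this line is oriented with direction in $(4\pi/3,5\pi/3)$. The first line thus meets the second with intersection number $-1$. Summing over all such pairs of ends gives the claim.
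\end{proof}

The following is the classical strip decomposition, see \cite{Str84} and \cite[Sections~1.4, 3.4--3.6 and~4.5]{BS15}. The statement about the basis is \cite[Lemma~3.2]{BS15}.

\begin{proposition}\label{prop:strips}
Suppose that $(X,q)$ has no horizontal saddle connection. Then the horizontal separatrices cut $X^\star$ into strips and half planes, so that $X^\star=X(G,z)$ for a ribbon graph $G$. The classes $\wh e$, $e\in E$, form a basis of $\Gamma$, and $z_e=Z(\wh e)/2$. Along a path of framed differentials without horizontal saddle connections, the graph $G$ and the classes $\wh e$ are constant.
\end{proposition}

\subsection{The pentagon and Kronecker identities}\label{sec:identities}

Let $\Gamma$ be a lattice with an integral skew form and a chosen basis. Let $\Gamma_+$ be the set of non-zero vectors with non-negative coordinates. The \emph{degree} $|\gamma|$ is the sum of the coordinates of $\gamma$. The Poisson bracket makes $\prod_{\gamma\in\Gamma_+}\CC x_\gamma$ a pro-nilpotent Lie algebra. Its group $\wh U$ is the inverse limit of the unipotent groups $U_N$ obtained by setting $x_\gamma=0$ for $|\gamma|>N$.

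The next two identities appear in \cite[Section~1.4]{KS08}. An elementary proof of the second by a recursion is in \cite[Appendix~A]{GMN10}. We give a variant of that computation.

\begin{lemma}\label{le:identities}
For $a,b\in\Gamma_+$ the following hold in $\wh U$:
\begin{align}
T_bT_a&=T_aT_{a+b}T_b &&\text{if }\langle a,b\rangle=-1,\label{eq:pentagon}\\
T_bT_a&=(T_aT_{2a+b}T_{3a+2b}\cdots)\,T_{a+b}^{-2}\,(\cdots T_{2a+3b}T_{a+2b}T_b)
&&\text{if }\langle a,b\rangle=-2.\label{eq:kronecker}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $a,b$ is the basis of $\Gamma$. Put $k=\langle b,a\rangle$, $x=-x_a$ and $y=-x_b$. Since $k\neq0$, the group acts faithfully on $\CC[[x,y]]$. By \eqref{eq:T},
\[
T_{ma+nb}:\quad x\mapsto xf^{kn},\quad y\mapsto yf^{-km},\qquad\text{where } f=1-x_{ma+nb}.
\]
For the classes that occur we have $f=1+x^my^n$, except that $f=1-xy$ for the class $a+b$ when $k=2$. Both sides of \eqref{eq:pentagon} send $x$ to $x(1+y)$ and $y$ to $y/(1+x+xy)$.

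Now let $k=2$ and $t=xy$. For a series $R$ with constant term $1$, let $w[R]$ be the unique power series solution of $tw+w^{-1}=R$. By uniqueness, if one of our automorphisms $\phi$ sends $t$ to $t/f^2$, where $f$ has constant term $1$, then
\begin{equation}\label{eq:wrule}
\phi(w[R])=f\cdot w[f\phi(R)].
\end{equation}
Put $f_n=1+xt^n$ and $w_n=w[t+f_n]$, and set
\[
A_n=tw_n^2,\qquad B_n=x\,w_n^{-2n}(1-tw_n)^{-2}.
\]
The automorphism $T_{(n+1)a+nb}$ fixes $f_n$ and sends $x\mapsto xf_n^{2n}$ and $t\mapsto t/f_n^2$. As $t+f_{n+1}=1+tf_n$, it sends $w_{n+1}\mapsto f_nw_n$ by \eqref{eq:wrule}. Using $w_n(f_n-tw_n)=1-tw_n$ we see that it sends $A_{n+1}\mapsto A_n$ and $B_{n+1}\mapsto B_n$. Since $w_n\equiv1$ modulo $t^n$, the infinite product $V=T_aT_{2a+b}\cdots$ therefore sends $t\mapsto A_0$ and $x/(1-t)^2\mapsto B_0$. Apply \eqref{eq:wrule} once more, to $T_b^{-1}$ and $f=1+y$. For $W=T_b^{-1}V$ and $w=w[1+x+y]$ we obtain
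\[
W(t)=tw^2,\qquad W\Bigl(\frac{x}{(1-t)^2}\Bigr)=\frac{x}{(1+y-tw)^2}.
\]

Let $\tau$ exchange $x$ and $y$. Then $\tau w=w$ and $\tau T_{ma+nb}\tau=T_{na+mb}^{-1}$, so \eqref{eq:kronecker} is equivalent to $\tau W\tau=WT_{a+b}^{-2}$. Both sides send $t$ to $tw^2$. They send $y/(1-t)^2$ to
\[
\frac{y}{(1+x-tw)^2}\qquad\text{and}\qquad W\bigl(y(1-t)^2\bigr)=yw^2(1+y-tw)^2
\]
respectively. These agree: for $r=1-tw$ we have $r+x+y=1/w$, and hence $(r+x)(r+y)=r/w+t=1/w$. The images of $t$ and $y/(1-t)^2$ determine those of $x$ and $y$, which proves \eqref{eq:kronecker}.
\end{proof}

\section{The walking rule}\label{sec:walk}

In this section we read off the saddle connections of $X(G,z)$ from the graph $G$. The two properties of the resulting operation that drive the induction are stated in Lemma~\ref{le:walk}.

\subsection{Definition of walks}

Let $G$ be a ribbon graph and $h\in\RR^E$. The \emph{$h$-walk} from a prong $p$ crosses the edge containing $p$ and arrives at its other prong. Whenever the walk arrives at a prong $p'$, let $s$ be its \emph{total}, the sum of $h$ over all steps taken so far.
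\begin{itemize}
\item If $s=0$, the walk \emph{stops} at $p'$.
\item If $s>0$, it turns right, that is, it leaves through $\rho p'$.
\item If $s<0$, it turns left, that is, it leaves through $\rho^{-1}p'$.
\end{itemize}
A walk that starts at a leg or has to leave through a leg is \emph{lost}. A walk may also go on forever.

\begin{lemma}\label{le:geometric}
Let $z\in\HH^E$, $\theta\in(0,\pi)$ and $h(e)=\Im(e^{-i\theta}z_e)$. The separatrix of $X(G,z)$ in direction $\theta$ that starts in the prong $p$ is a saddle connection ending in $p'$ if and only if the $h$-walk from $p$ stops at $p'$. In this case its class is $\wh e_1+\dots+\wh e_k$, where $e_1,\dots,e_k$ are the steps of the walk.
\end{lemma}

\begin{proof}
Develop the pieces met by the separatrix into the plane, so that it runs along the ray $\RR_{>0}e^{i\theta}$. It crosses each strip from bottom to top, and it never leaves a half plane. After it has crossed the strips of $e_1,\dots,e_j$, the marked point on top of the last strip lies at $z_{e_1}+\dots+z_{e_j}$. Let $p''$ be the prong of $e_j$ at this point. The point is on, to the left of, or to the right of the ray according to whether the total is zero, positive or negative. Accordingly the separatrix ends there, enters the piece of $\rho p''$, or enters the piece of $\rho^{-1}p''$. This is the walking rule.

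For the last claim slide each crossing point along its boundary ray to the marked point. This homotopy takes the saddle connection to the concatenation of $e_1,\dots,e_k$, and it lifts to both sheets.
\end{proof}

Every $h$ occurs in this lemma: take $\theta=\pi/2$ and $z_e=i-h(e)$. In particular, if the $h$-walk from $p$ stops at $p'$, then $p'\neq p$ and the $h$-walk from $p'$ is its reverse.

\subsection{Charged graphs}

Fix a lattice $\Gamma$ with skew form and basis as in Section~\ref{sec:identities}, and an integer $N\geq1$.

\begin{definition}
A \emph{charged graph} is a ribbon graph $G$ with a \emph{charge} $\gamma_e\in\Gamma_+$ of degree at most $N$ for each edge, such that $\langle\gamma_e,\gamma_f\rangle=\langle e,f\rangle_G$ for all $e,f\in E$. Its \emph{complexity} is
\[
\kappa(G)=\sum_{e\in E}\bigl(N+1-|\gamma_e|\bigr).
\]
The charge of a walk is the sum of the charges of its steps. For $h\in\RR^E$ the graph $G_h$ has the same vertices, prongs and rotation as $G$. Its edges are the stopping $h$-walks, up to reversal, whose charge has degree at most $N$.
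\end{definition}

The graph $G_h$ is again a charged graph. Indeed, realize $h$ as in Lemma~\ref{le:geometric} and apply Lemma~\ref{le:intersection} to both $G_h$ and $G$. For edges $c,d$ of $G_h$ with steps $e_i$ and $f_j$ this gives
\[
\langle c,d\rangle_{G_h}=\langle\wh c,\wh d\,\rangle=\sum_{i,j}\langle\wh e_i,\wh f_j\rangle=\sum_{i,j}\langle e_i,f_j\rangle_G=\langle\gamma_c,\gamma_d\rangle .
\]

The edges of $G_h$ with one step are the edges $e$ of $G$ with $h(e)=0$. Along any other edge of $G_h$ the function $h$ takes both signs, since the first step contributes a non-zero value and the total is zero. In particular $G_0=G$. We extend any function on $E$ to the edges of $G_h$ by summing over steps.

\begin{lemma}\label{le:walk}
Let $G$ be a charged graph and $h\in\RR^E$.
\begin{itemize}
\item[i)] If $h\neq0$, then $\kappa(G_h)<\kappa(G)$.
\item[ii)] For all $h'$ sufficiently close to $h$ we have $G_{h'}=(G_h)_{h'}$.
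\end{itemize}
\end{lemma}

\begin{proof}
For i), write $2\kappa$ as a sum over prongs, in which a prong of $e$ contributes $N+1-|\gamma_e|>0$ and a leg contributes zero. A leg of $G$ is a leg of $G_h$. A prong of $e$ keeps its contribution if $h(e)=0$. Otherwise it becomes a leg or belongs to an edge of larger degree, so its contribution drops.

For ii), take $h'$ so close to $h$ that every non-zero sum $h(e_1)+\dots+h(e_k)$ with $k\leq N$ keeps its sign when $h$ is replaced by $h'$. Only the first $N$ steps of a walk matter. During these steps the $h'$-walk from $p$ follows the $h$-walk until the latter stops. At that moment the $h'$-total decides whether to stop or which way to turn. If the walk turns, its $h$-total starts again from zero, so it follows the $h$-walk from the new prong, and so on. Hence the $h'$-walk stops with degree at most $N$ exactly if it is a concatenation of edges of $G_h$ that form a stopping $h'$-walk on $G_h$ of degree at most $N$. The final prong and the charge are the same in both descriptions.
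\end{proof}

\section{The BPS-automorphism of a ribbon graph}\label{sec:K}

The goal of this section is to prove Theorem~\ref{thm:K}. For a charged graph $G$, $z\in\HH^E$ and $\theta\in(0,\pi)$ we put
\[
G_{z,\theta}=G_h,\qquad\text{where } h(e)=\Im(e^{-i\theta}z_e).
\]
Let $\Theta(z)$ be the finite set of arguments of the sums $z_{e_1}+\dots+z_{e_k}$ with $1\leq k\leq N$. An edge $c$ of $G_{z,\theta}$ satisfies $\arg z_c=\theta$. So $G_{z,\theta}$ has no edges unless $\theta$ belongs to $\Theta(z)$, and in particular unless $\min_e\arg z_e\leq\theta\leq\max_e\arg z_e$. For an interval $I\subset(0,\pi)$ we abbreviate
\[
\Pi_I(G,z)=\prod_{\theta\in I}K(G_{z,\theta}),\qquad \Pi(G,z)=\Pi_{(0,\pi)}(G,z).
\]

We note one consequence of the factorization property. Suppose that $E=E'\sqcup E''$ and that no edge of $E'$ shares a vertex with an edge of $E''$. Let $G'$ and $G''$ be obtained from $G$ by keeping only the edges in $E'$ and $E''$ respectively. Factorization for $G$, with $z=i$ on $E'$ and $z=1+i$ on $E''$, reads
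\begin{equation}\label{eq:disjoint}
K(G)=K(G')K(G'').
\end{equation}

In the next two subsections we assume, for some integer $\kappa_0\geq 1$:
\begin{itemize}
\item[(H)] $K$ has been defined, with properties i) and ii) of Theorem~\ref{thm:K}, on all charged graphs of complexity less than $\kappa_0$.
\end{itemize}

\subsection{Varying the periods}

\begin{lemma}\label{le:locconst}
Let $G$ be a charged graph and let $z\in\HH^E$ be such that all $G_{z,\theta}$ have complexity less than $\kappa_0$. Let $I\subset(0,\pi)$ be an open interval such that $G_{z,\theta}$ has no edges whenever $\theta\in(0,\pi)$ is an endpoint of $I$. Then $\Pi_I(G,z')=\Pi_I(G,z)$ for all $z'$ near $z$.
\end{lemma}

\begin{proof}
Write $\Theta(z)=\{\theta_1,\dots,\theta_m\}$ and $G^j=G_{z,\theta_j}$. By Lemma~\ref{le:walk}~ii) there are disjoint open intervals $I_j\ni\theta_j$ such that
\[
G_{z',\theta}=(G^j)_{z',\theta}\qquad\text{for $\theta\in I_j$ and $z'$ near $z$.}
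\]
We choose $I_j$ so that it contains no endpoint of $I$, except possibly $\theta_j$. For $z'$ close enough to $z$, the intervals $I_j$ cover $\Theta(z')$, and $\arg z'_c\in I_j$ for every edge $c$ of $G^j$. The second condition implies that $(G^j)_{z',\theta}$ has no edges for $\theta\notin I_j$. Factorization for $G^j$ now gives
\[
\Pi_{I_j}(G,z')=\Pi(G^j,z')=K(G^j).
\]
If $\theta_j$ is an endpoint of $I$, then $G^j$ has no edges and every factor with $\theta\in I_j$ is trivial. The other $I_j$ are contained in $I$ or disjoint from it. Multiplying over the $j$ with $\theta_j\in I$ proves the lemma.
\end{proof}

\subsection{Graphs with two edges}

\begin{lemma}\label{le:twoedges}
Let $G$ have complexity at most $\kappa_0$ and exactly two edges $a,b$, whose charges we also denote by $a,b$. Then $\Pi(G,z)$ is the same for all $z$ with $\arg z_a\neq\arg z_b$. If $G$ is a bigon (see Figure~\ref{fig:two}), this value is $T_aT_bT_{a+b}^{-1}$.
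\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\draw[very thick] (0,0)--(2,0);
\draw (1,0)--(1,0.4) (0,0)--(-0.25,0.3) (0,0)--(-0.25,-0.3) (2,0)--(2.25,0.3) (2,0)--(2.25,-0.3);
\foreach \x in {0,1,2} \fill (\x,0) circle (2pt);
\node at (0.5,-0.25) {$a$}; \node at (1.5,-0.25) {$b$};
\node at (1,-1.35) {path};
\end{scope}
\begin{scope}[xshift=4cm]
\draw[very thick] (0,0) circle (0.6);
\draw (-0.6,0)--(-0.2,0) (0.6,0)--(1,0);
\fill (-0.6,0) circle (2pt); \fill (0.6,0) circle (2pt);
\node at (0,0.82) {$a$}; \node at (0,-0.85) {$b$};
\node at (0,-1.35) {Kronecker graph};
\end{scope}
\begin{scope}[xshift=7cm]
\draw[very thick] (0,0) circle (0.6);
\draw (-0.6,0)--(-1,0) (0.6,0)--(1,0);
\fill (-0.6,0) circle (2pt); \fill (0.6,0) circle (2pt);
\node at (0,0.82) {$a$}; \node at (0,-0.85) {$b$};
\node at (0,-1.35) {bigon};
\end{scope}
\begin{scope}[xshift=9.5cm]
\draw[very thick] (0,0) circle (0.5); \draw[very thick] (0.5,0)--(1.5,0);
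\draw (1.5,0)--(1.75,0.3) (1.5,0)--(1.75,-0.3);
\fill (0.5,0) circle (2pt); \fill (1.5,0) circle (2pt);
\node at (0,0.72) {$a$}; \node at (1,-0.25) {$b$};
\node at (0.6,-1.35) {lollipop};
\end{scope}
\end{tikzpicture}
\caption{The four ways in which two edges can meet. Legs are drawn thin.}\label{fig:two}
\end{figure}

\begin{proof}
All factors are defined by Lemma~\ref{le:walk}~i). Put $h(e)=\Im(e^{-i\theta}z_e)$. For $\theta=\arg z_a$ the only edge of $G_h$ is $a$, and likewise for $b$. Any other edge, which we call \emph{new}, uses both $a$ and $b$ and occurs for $\theta$ strictly between these two directions. There $h(a)>0>h(b)$ if $\arg z_a>\arg z_b$, and the signs are reversed otherwise. We list the new edges regardless of their degree, since $T_\gamma=1$ in $U_N$ for $|\gamma|>N$.

At a vertex with one prong of $a$ and one of $b$, say that \emph{$b$ follows $a$} if $\rho$ maps the first to the second. A walk then passes from $a$ to $b$ at this vertex exactly if its total is positive, and from $b$ to $a$ exactly if its total is negative. Up to exchanging $a$ and $b$ there are five cases.

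\smallskip
\emph{(1) No common vertex.} There are no new edges, and the two factors commute because $\langle a,b\rangle=0$.

\smallskip
\emph{(2) Path: no loop, one common vertex, at which $b$ follows $a$.} Here $\langle a,b\rangle=-1$. The only possible new edge has charge $a+b$ and is not a loop. It exists exactly if $h(a)=-h(b)>0$. So the product is $T_aT_{a+b}T_b$ if $\arg z_a>\arg z_b$, and $T_bT_a$ otherwise. These agree by \eqref{eq:pentagon}.

\smallskip
\emph{(3) Kronecker graph: two common vertices, and $b$ follows $a$ at both.} Here $\langle a,b\rangle=-2$. Walks alternate between $a$ and $b$. To continue, the total must be positive after each $a$ and negative after each $b$. If $\arg z_a<\arg z_b$, there are therefore no new edges and the product is $T_bT_a$.

Otherwise write $h(a)=\alpha$ and $h(b)=-\beta$ with $\alpha,\beta>0$. A stopping walk of even length requires $\alpha=\beta$. In that case the walks from all four prongs of $a$ and $b$ stop after two steps. They form two disjoint loops, which contribute $T_{a+b}^{-2}$ by \eqref{eq:disjoint}. A stopping walk with $n+1$ steps $a$ and $n\geq1$ steps $b$ requires $(n+1)\alpha=n\beta$. In that case the intermediate totals
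\[
(j+1)\alpha-j\beta>0\quad(0\leq j<n),\qquad j(\alpha-\beta)<0\quad(1\leq j\leq n)
\]
have the required signs. We get exactly one edge, and it joins the two vertices. The same holds for the charges $na+(n+1)b$. Ordering by decreasing $\theta$ gives the right hand side of \eqref{eq:kronecker}, so the two products agree.

\smallskip
\emph{(4) Bigon: $b$ follows $a$ at one common vertex, and $a$ follows $b$ at the other.} Here $\langle a,b\rangle=0$. A walk can only go around the bigon by always turning the same way, so its total keeps its sign. If it continues after the second step, then $h(a)+h(b)$ has the same sign as the first step, and no later total vanishes. Hence a new edge has two steps and requires $h(a)+h(b)=0$. In that case exactly one of the two walks beginning with $a$ passes to $b$, and we get one loop. For both orders of the arguments the product consists of the commuting factors $T_a$, $T_{a+b}^{-1}$ and $T_b$.

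\smallskip
\emph{(5) Lollipop: $a$ is a loop and $b$ joins its vertex to a second vertex $v$.} Again $\langle a,b\rangle=0$. No walk passes through $v$, so after reversal a new edge starts at $v$ with the steps $b,a$. If $h(a)+h(b)$ has the sign of $h(b)$, the walk returns along $b$ with non-zero total and is lost. If it has the sign of $h(a)$, the walk circles $a$ forever. If it is zero, the walk stops and gives an edge that is not a loop. For both orders of the arguments the product consists of the commuting factors $T_a^{-1}$, $T_{a+b}$ and $T_b$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
For graphs with at most one edge, define $K$ by i). Then ii) holds: if there is an edge $e$, then $G_{z,\theta}=G$ for $\theta=\arg z_e$, and in all other cases $G_{z,\theta}$ has no edges.

We continue by induction on the complexity. Let $G$ have at least two edges and assume (H) for $\kappa_0=\kappa(G)$. Consider the open set
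\[
D=\{z\in\HH^E:\text{the arguments of the $z_e$ are not all equal}\}.
\]
For $z\in D$ all $G_{z,\theta}$ have complexity less than $\kappa_0$ by Lemma~\ref{le:walk}~i). So $\Pi(G,z)$ is defined on $D$, and it is locally constant by Lemma~\ref{le:locconst}. In polar coordinates
\[
D=\RR_{>0}^E\times\bigl((0,\pi)^E\setminus\text{diagonal line}\bigr).
\]
If $|E|\geq3$, this set is connected and $\Pi(G,z)$ is constant on it. If $|E|=2$, it is constant by Lemma~\ref{le:twoedges}. Define $K(G)$ to be this constant, as ii) forces us to. For $z\notin D$ property ii) is a tautology, because $G_{z,\theta}$ equals $G$ in one direction and has no edges in the others.
\end{proof}

\section{BPS-invariants and wall-crossing}\label{sec:WC}

It remains to compare $K$ with the invariants \eqref{eq:Omega} and to deduce Theorem~\ref{thm:WC}. Let $(X,q)$ have no horizontal saddle connection, and write $X^\star=X(G,z)$ as in Proposition~\ref{prop:strips}. We use the classes $\gamma_e=\wh e$ both as the basis of $\Gamma$ and as charges. By Lemma~\ref{le:intersection} this makes $G$ a charged graph for every $N\geq1$. By Lemma~\ref{le:geometric} the classes of the saddle connections in a direction $\theta\in(0,\pi)$ lie in $\Gamma_+$, and those of degree at most $N$ form the charged graph $G_{z,\theta}$.

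\subsection{Directions of rank one}

Rank one directions are classified in \cite[Lemma~5.1]{BS15} and \cite{KW24}. We need only the following part of the classification. The argument with complementary components goes back to Masur and Zorich \cite{MZ08}.

\begin{lemma}\label{le:rankone}
Let $\theta\in(0,\pi)$ be a rank one direction. Each connected component of the union of the saddle connections in direction $\theta$ is a single edge, possibly a loop, or a bigon.
\end{lemma}

\begin{proof}
Proportional classes have intersection number zero. By Lemma~\ref{le:intersection}, two edges with a common vertex therefore form a bigon or a lollipop. If there is no lollipop, a component with more than one edge is a bigon or a \emph{theta graph}, by which we mean three edges any two of which form a bigon. So it suffices to show that the classes of the edges of a lollipop or theta graph $C\subset X$ span a lattice of rank at least two.

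Let $\wh C\subset\Sigma$ be the preimage of $C$. A real linear relation among these classes is an anti-invariant cycle on $\wh C$ that bounds in $\Sigma^\star$. The relations are thus spanned by the cycles $\partial Y-\sigma\partial Y$, where $Y$ runs over the components of $\Sigma\setminus\wh C$ with $Y\subset\Sigma^\star$ and $\sigma Y\neq Y$. Such a $Y$ maps isomorphically to a component of $X\setminus C$, and $\int_{\partial Y}\lambda=0$ by Stokes' theorem.

Cut $X$ along $C$. All corners of the resulting boundary circles have angle $\pi$ or $3\pi$. Hence the integral of $\lambda$ over a lift of such a circle is $\pm e^{i\theta}$ times its length. A lollipop with edge lengths $\ell_a,\ell_b$ gives two circles, of lengths $\ell_a$ and $\ell_a+2\ell_b$. No signed sum of one or both of these vanishes, so there is no $Y$ and no relation. A theta graph gives three circles, and each $Y$ must be bounded by at least two of them. So there is at most one pair $\{Y,\sigma Y\}$, and at most one independent relation among the three classes.
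\end{proof}

\begin{proposition}\label{prop:KisK}
If $\theta\in(0,\pi)$ has rank one, then the image of $\calK_\theta$ in $U_N$ is $K(G_{z,\theta})$.
\end{proposition}

\begin{proof}
An end of a ring domain, other than a double pole, is the same as a closed chain of parallel saddle connections together with a side on which all angles equal $\pi$. The class of the ring domain is the sum of the classes in the chain. So \eqref{eq:Omega} counts each non-closed saddle connection with weight $+1$ and each such chain with weight $-1$.

Among the components in Lemma~\ref{le:rankone}, an edge that is not a loop carries no such chain, while a loop and a bigon carry exactly one each. Thus $\calK_\theta$ is a product of commuting factors, one for each component, equal to $T_a$, $T_a^{-1}$ and $T_aT_bT_{a+b}^{-1}$ respectively. By the normalization, Lemma~\ref{le:twoedges} and \eqref{eq:disjoint}, this product is $K(G_{z,\theta})$. The edges of degree greater than $N$ are missing from $G_{z,\theta}$, but every $T_\gamma$ involving one of them is trivial in $U_N$.
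\end{proof}

\subsection{Wall-crossing formula}

\begin{proof}[Proof of Theorem~\ref{thm:WC}]
After rotating all differentials we may assume that $\Delta$ is bounded by the directions $0$ and $\varphi\in(0,\pi)$. Since the direction $0$ is never active, Proposition~\ref{prop:strips} gives $X_t^\star=X(G,z(t))$ with a fixed charged graph $G$ and a continuous path $z(t)\in\HH^E$.

All classes contributing to $S_\Delta$ lie in $\Gamma_+$. On $\Gamma_+$ the degree and $|Z|$ are bounded by constant multiples of each other, because $\Im z_e>0$ for all $e$. The product $S_\Delta$ therefore has the same logarithm whether it is formed in $\wh G_\Delta$ or in $\wh U$. So it suffices to prove the equality in $U_N$ for every $N$.

Consider the function
\[
t\longmapsto\Pi_{(0,\varphi)}(G,z(t))\in U_N,
\]
which is defined for all $t\in[0,1]$ by Theorem~\ref{thm:K}. The graphs $G_{z(t),\varphi}$ have no edges, since $\varphi$ is never active. Hypothesis (H) now holds for every $\kappa_0$, so the function is locally constant by Lemma~\ref{le:locconst}, and hence constant. By Proposition~\ref{prop:KisK} its values at $t=0$ and $t=1$ are the images of $S_\Delta(X_0,q_0)$ and $S_\Delta(X_1,q_1)$.
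\end{proof}

\begin{thebibliography}{GHKK18}

\bibitem[All20]{All}
D.~G.~L. Allegretti, \emph{On the wall-crossing formula for quadratic differentials}, arXiv:2006.08059.

\bibitem[BS15]{BS15}
T.~Bridgeland and I.~Smith, \emph{Quadratic differentials as stability conditions}, Publ. Math. Inst. Hautes \'Etudes Sci. 121 (2015), 155--278.

\bibitem[DM15]{DM15}
B.~Davison and S.~Meinhardt, \emph{Donaldson--Thomas theory for categories of homological dimension one with potential}, arXiv:1512.08898.

\bibitem[FG07]{FG07}
V.~Fock and A.~Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, in: Handbook of Teichm\"uller theory, Vol.~I, Eur. Math. Soc., 2007, 647--684.

\bibitem[GHKK18]{GHKK}
M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018), 497--608.

\bibitem[GMN10]{GMN10}
D.~Gaiotto, G.~W. Moore and A.~Neitzke, \emph{Four-dimensional wall-crossing via three-dimensional field theory}, Comm. Math. Phys. 299 (2010), 163--224.

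\bibitem[GMN13a]{GMN13a}
D.~Gaiotto, G.~W. Moore and A.~Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. 234 (2013), 239--403.

\bibitem[GMN13b]{GMN13b}
D.~Gaiotto, G.~W. Moore and A.~Neitzke, \emph{Spectral networks}, Ann. Henri Poincar\'e 14 (2013), 1643--1731.

\bibitem[Hai24]{Hai24}
F.~Haiden, \emph{3-d Calabi--Yau categories for Teichm\"uller theory}, Duke Math. J. 173 (2024).

\bibitem[HM25]{HM25}
J.~Horn and M.~M\"oller, \emph{Wall-crossing formulas via spectral networks}, arXiv:2508.07727.

\bibitem[HM26]{HM26}
J.~Horn and M.~M\"oller, \emph{Betti abelianization for closed surfaces}, with an appendix joint with E.~Rogozinnikov, arXiv:2612.19268.

\bibitem[IK22]{IK22}
K.~Iwaki and O.~Kidwai, \emph{Topological recursion and uncoupled BPS structures I: BPS spectrum and free energies}, Adv. Math. 398 (2022), 108191.

\bibitem[KS08]{KS08}
M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

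\bibitem[KW24]{KW24}
O.~Kidwai and N.~J. Williams, \emph{Donaldson--Thomas invariants for the Bridgeland--Smith correspondence}, arXiv:2401.10093.

\bibitem[MZ08]{MZ08}
H.~Masur and A.~Zorich, \emph{Multiple saddle connections on flat surfaces and the principal boundary of the moduli spaces of quadratic differentials}, Geom. Funct. Anal. 18 (2008), 919--987.

\bibitem[Str84]{Str84}
K.~Strebel, \emph{Quadratic differentials}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~5, Springer, 1984.

\end{thebibliography}

\end{document}
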